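\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ADF}{ADF}
\DeclareMathOperator{\CDF}{CDF}
\DeclareMathOperator{\PSC}{PSC}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\conj}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Golay Pairs and the Pursley--Sarwate Bound]{Golay Pairs and the Pursley--Sarwate Bound from a Single Quadratic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An inequality of Pursley and Sarwate limits how small the mean square autocorrelation and crosscorrelation of two binary sequences can be at the same time.
Katz and Moore extended it to complex sequences and proved that, apart from sequences of length one, the extremal pairs are the rescaled Golay complementary pairs.
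We give a shorter proof of their full theorem.
It uses one nonnegative real quadratic polynomial, whose coefficients record the three demerit factors of the pair and whose nonnegative roots record the rescalings that make the pair complementary.
The proof also determines the magnitude of the rescaling and the exact amount by which a pair misses the bound.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns aperiodic correlation, and a {\it sequence} is a family $f=(f_j)_{j\in\Z}$ of complex numbers with finitely many nonzero terms.
If the first and last of these are $f_m$ and $f_n$, then the {\it length} of $f$ is $\len f=n-m+1$, and $f$ is {\it unimodular} when $|f_m|=|f_{m+1}|=\cdots=|f_n|=1$.
A unimodular sequence with real terms is {\it binary}.

The {\it crosscorrelation} of sequences $f$ and $g$ at shift $s\in\Z$ is
\[
C_{f,g}(s)=\sum_{j\in\Z} f_{j+s}\conj{g_j},
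\]
and $C_{f,f}(s)$ is the {\it autocorrelation} of $f$.
For nonzero $f$, the number $C_{f,f}(0)=\sum_j|f_j|^2$ is positive, and it equals $\len f$ in the unimodular case.
One calls $(f,g)$ a {\it Golay pair} \cite{Golay} when $C_{f,f}+C_{g,g}$ vanishes at every nonzero shift.

For nonzero $f$ and $g$, the {\it crosscorrelation} and {\it autocorrelation demerit factors} are
\[
\CDF(f,g)=\frac{\sum_{s\in\Z}|C_{f,g}(s)|^2}{C_{f,f}(0)C_{g,g}(0)}
\qquad\text{and}\qquad
\ADF(f)=\frac{\sum_{s\neq0}|C_{f,f}(s)|^2}{C_{f,f}(0)^2}.
\]
Following Boothby and Katz \cite{Boothby-Katz}, we combine them into the {\it Pursley--Sarwate criterion}
\[
\PSC(f,g)=\sqrt{\ADF(f)\ADF(g)}+\CDF(f,g).
\]
Pursley and Sarwate \cite{Pursley-Sarwate} obtained the bounds \eqref{Agnes} below, and so $\PSC(f,g)\geq1$, for binary sequences of equal length.
Katz and Moore \cite[Theorem 1.1]{Katz-Moore} removed these restrictions and classified the pairs with $\PSC(f,g)=1$.

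\begin{theorem}[Katz--Moore]\label{Beatrice}
Any two nonzero sequences $f$ and $g$ satisfy
\begin{equation}\label{Agnes}
-\sqrt{\ADF(f)\ADF(g)}\leq\CDF(f,g)-1\leq\sqrt{\ADF(f)\ADF(g)}.
\end{equation}
The lower bound is attained exactly when $\PSC(f,g)=1$, and the following hold.
\begin{enumerate}[(i).]
\item The two bounds are attained together if and only if $f$ or $g$ has length $1$.
\item Suppose that both lengths exceed $1$.
Then $\PSC(f,g)=1$ if and only if $(f,\lambda g)$ is a Golay pair for some $\lambda\in\C$.
Every such $\lambda$ is nonzero and makes $(f,|\lambda|g)$ a Golay pair as well.
\item Suppose that both lengths exceed $1$ and both sequences are unimodular.
Then $\PSC(f,g)=1$ if and only if $(f,g)$ is a Golay pair, and these conditions imply $\len f=\len g$ and $\ADF(f)=\ADF(g)$.
\end{enumerate}
\end{theorem}

The only earlier proof of the full theorem that we know is the original one \cite[Sections 2--3]{Katz-Moore}; later papers such as \cite{Gunther-Schmidt,Kazakov-Liu} quote the result.
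That proof first treats length one by a separate calculation.
It then applies the complex Cauchy--Schwarz inequality, takes a complex constant of proportionality from the equality case, shows that the constant is real, matches its sign with the bound attained, and converts it to $\lambda$ and back.
Lemmas on the lengths and demerit factors of Golay pairs complete the argument.

We start instead from the Golay condition, and measure its failure by
\begin{equation}\label{Conrad}
Q(t)=\sum_{s\neq0}\bigl|C_{f,f}(s)+t\,C_{g,g}(s)\bigr|^2
\end{equation}
for real $t$.
The discriminant of $Q$ gives \eqref{Agnes} for all lengths.
Regrouping the terms of $Q$, as in \eqref{Flora} below, gives every assertion of part (ii) at once.
So we need no equality case of the Cauchy--Schwarz inequality, no analysis of the reality or sign of a constant, and no separate converse.
We also do without the Laurent polynomials of \cite{Katz-Moore} and its four preliminary lemmas on Golay pairs.

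The ingredients are not new; our contribution is the shorter route from them to the theorem.
Lemma \ref{Dennis} is the correlation identity behind Pursley and Sarwate's bound, Lemma \ref{Edith} is a standard observation, and Katz and Moore use both.
Taking the discriminant of a nonnegative quadratic is Schwarz's classical device (see \cite[Chapter 1]{Steele}).
For unimodular sequences of equal length, $Q(1)/2$ is the complementary integrated sidelobe level used by Song, Babu, and Palomar \cite{Song-Babu-Palomar}, and the value $t=1$ also corresponds to a result of Liu and Guan \cite{Liu-Guan} (see Remark \ref{Ingrid}).

Section \ref{Jasper} proves the two lemmas from the definitions, and Section \ref{Klara} proves Theorem \ref{Beatrice}.
Neither relies on any cited result.

\section{Preliminaries}\label{Jasper}

Summation indices run over $\Z$ unless restricted, and each sum has only finitely many nonzero terms.

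\begin{lemma}\label{Dennis}
Any sequences $f$ and $g$ satisfy
\[
\sum_s C_{f,f}(s)\conj{C_{g,g}(s)}=\sum_r|C_{f,g}(r)|^2.
\]
\end{lemma}
\begin{proof}
The substitution $r=j-k$, $i=k+s$ turns the expansion of the left side into that of the right side:
\[
\sum_{s,j,k} f_{j+s}\conj{f_j}\,\conj{g_{k+s}}\,g_k
=\sum_{r,i,k} f_{i+r}\conj{g_i}\,\conj{f_{k+r}}\,g_k. \qedhere
\]
\end{proof}

\begin{lemma}\label{Edith}
For a nonzero sequence $f$, the autocorrelation $C_{f,f}(s)$ is zero for $|s|\geq\len f$ and nonzero for $s=\len f-1$, where its magnitude is $1$ if $f$ is unimodular.
In particular, $\ADF(f)$ vanishes exactly when $\len f=1$.
\end{lemma}
\begin{proof}
Let $f_m$ and $f_n$ be the first and last nonzero terms.
The sum defining $C_{f,f}(s)$ has no nonzero term if $|s|>n-m$, and has the single nonzero term $f_n\conj{f_m}$ if $s=n-m$.
\end{proof}

\section{Proof of Theorem \ref{Beatrice}}\label{Klara}

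Put $p=C_{f,f}(0)$ and $q=C_{g,g}(0)$.
Expand the square in \eqref{Conrad}, and evaluate the cross term by subtracting $pq$, the term with $s=0$, from both sides of Lemma \ref{Dennis}.
This gives $Q(t)=a+2bt+ct^2$, where
\[
a=p^2\ADF(f),\qquad b=pq\,(\CDF(f,g)-1),\qquad c=q^2\ADF(g).
\]
Since $Q(t)\geq0$ for every real $t$, we have $b^2\leq ac$.
(This includes the case $c=0$, because a nonnegative affine function has slope zero.)
Dividing by $p^2q^2$ proves \eqref{Agnes}.
Both bounds are attained exactly when they coincide, that is, when $\ADF(f)\ADF(g)=0$, so Lemma \ref{Edith} gives (i).

Now let both lengths exceed $1$, so that $a,c>0$.
As $C_{\lambda g,\lambda g}=|\lambda|^2C_{g,g}$, the pair $(f,\lambda g)$ is Golay if and only if $Q(|\lambda|^2)=0$.
As $b+\sqrt{ac}=pq\,(\PSC(f,g)-1)$, we can write
\begin{equation}\label{Flora}
Q(t)=\bigl(\sqrt a-t\sqrt c\,\bigr)^2+2pq\,t\,\bigl(\PSC(f,g)-1\bigr).
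\end{equation}
For $t\geq0$, both summands are nonnegative by \eqref{Agnes}, and the first vanishes only at the positive number $t=\sqrt{a/c}$.
Therefore
\begin{equation}\label{Gordon}
(f,\lambda g)\text{ is Golay}
\quad\Longleftrightarrow\quad
|\lambda|^2=\sqrt{a/c}\ \text{ and }\ \PSC(f,g)=1,
\end{equation}
which contains all of (ii).

Finally, let $f$ and $g$ also be unimodular.
If $(f,g)$ is Golay, then $\PSC(f,g)=1$ by \eqref{Gordon}.
If $\PSC(f,g)=1$, then \eqref{Gordon} gives
\[
C_{f,f}(s)=-\sqrt{a/c}\;C_{g,g}(s)\qquad\text{for all }s\neq0.
\]
By Lemma \ref{Edith}, the last nonzero value on the left occurs at $s=\len f-1$ and has magnitude $1$, while that on the right occurs at $s=\len g-1$ and has magnitude $\sqrt{a/c}$.
Hence $p=\len f=\len g=q$ and $a=c$.
So $(f,g)$ is Golay and $\ADF(f)=\ADF(g)$, which proves (iii).
\hfill\qedsymbol

\begin{remark}\label{Harriet}
When both lengths exceed $1$, the proof gives more than the theorem asks.
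By \eqref{Gordon}, the only possible magnitude of $\lambda$ in (ii) is $\sqrt{\tau}$, where $\tau=\sqrt{a/c}$.
Setting $t=\tau$ in \eqref{Flora} gives the exact distance from the lower bound:
\[
\PSC(f,g)-1=\frac{1}{2pq\tau}\sum_{s\neq0}\bigl|C_{f,f}(s)+\tau\,C_{g,g}(s)\bigr|^2.
\]
\end{remark}

\begin{remark}\label{Ingrid}
If $p=q$, then
\[
\frac{Q(1)}{2p^2}=\frac{\ADF(f)+\ADF(g)}{2}+\CDF(f,g)-1.
\]
So the right side is nonnegative and vanishes exactly for Golay pairs.
For binary sequences, this is the unweighted, two-sequence case of Liu and Guan's result \cite[Theorem 1]{Liu-Guan}, in the form given in \cite[Remark 3.1]{Katz-Moore}.
Thus the arithmetic mean in that result and the geometric mean in Theorem \ref{Beatrice} come from evaluating the same polynomial at $1$ and at $\tau$.
\end{remark}

\begin{remark}
Our discriminant step amounts to the real Cauchy--Schwarz inequality, and every proof of \eqref{Agnes} must yield at least that much.
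Indeed, let $u$ and $v$ be real sequences supported on the positive integers.
Form $f$ and $g$ from $\varepsilon u$ and $\varepsilon v$ by changing the terms of index $0$ to $1$.
For $s\neq0$ we have $C_{f,f}(s)=\varepsilon u_{|s|}+O(\varepsilon^2)$ and $C_{g,g}(s)=\varepsilon v_{|s|}+O(\varepsilon^2)$.
Dividing \eqref{Agnes} by $2\varepsilon^2$, using Lemma \ref{Dennis}, and letting $\varepsilon\to0^+$ gives $\bigl|\sum_j u_jv_j\bigr|\leq\bigl(\sum_j u_j^2\bigr)^{1/2}\bigl(\sum_j v_j^2\bigr)^{1/2}$.
\end{remark}

\end{document}
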